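# Constant-Round Massively Parallel Algorithms for Steiner Forests in Metric Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the Steiner forest problem can be approximated in a constant number of rounds of the fully scalable Massively Parallel Computation (MPC) model. In general metrics our ratio is optimal under the 1-vs-2-cycles conjecture. For all fixed $\sigma,\varepsilon\in(0,1)$ we prove the following.

- **General metrics.** Given all pairwise distances, a $(2+\varepsilon)$-approximate Steiner forest can be computed in $O(1)$ rounds with $n^\sigma$ local space and $\widetilde O(n^2)$ total space.
- **Euclidean spaces.** Given $n$ points in $\mathbb R^d$, an $O(1/\sigma)$-approximate Steiner forest can be computed in $O(1)$ rounds with $(nd)^\sigma$ local space and $\widetilde O(nd)+O(n^{1+\sigma})$ total space.
- **Optimality.** Under the 1-vs-2-cycles conjecture, no $o(\log\log n)$-round algorithm with polynomial total space achieves ratio $2-\varepsilon$ in general metrics. This holds already for Steiner tree, and also for the traveling salesman problem.

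To our knowledge, earlier methods for Steiner forest gave either ratio $O(\log n)$ in constant rounds or a constant ratio in polylogarithmically many rounds. The lower bound answers a question of Oh and Shin (2026).

## 1 Introduction

In the *Steiner forest* problem, the input is a metric space and a list of point pairs, called *demands*. The task is to find a cheapest edge set that connects the two ends of every demand. It is a basic problem of network design, and it contains the minimum spanning tree (MST) and Steiner tree problems. It has one difficulty that those lack: the algorithm must decide which demands should share a tree.

We work in the MPC model. The input is spread over machines with a bounded number of $O(\log n)$-bit words each. In a round, every machine computes locally and then exchanges at most as many words as it can store. An algorithm is *fully scalable* if it works with local space $n^\sigma$ for every fixed $\sigma>0$. The *1-vs-2-cycles conjecture* asserts that, with local space $n^{1-\Omega(1)}$ and polynomial total space, one cannot tell an $n$-cycle from two $(n/2)$-cycles with high probability in $o(\log n)$ rounds. Fast algorithms for connectivity problems are therefore sought for metric inputs.

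**Previous work.** A line of work on approximate MSTs [ANOY14, JMNZ24, ABJ+25] led to the constant-round algorithms of Oh and Shin [OS26] for general metrics and high-dimensional Euclidean spaces. In general metrics these give ratio $2+\varepsilon$ for Steiner tree and for the traveling salesman problem (TSP). Oh and Shin ask whether a better ratio for Steiner tree is possible in constant rounds, since $\ln4+\varepsilon$ is achievable sequentially [BGRS13].

For Steiner forest, the standard algorithm is *moat growing*, which has ratio 2 [AKR95, GW95]. This ratio was improved only recently [AGH+25, GT25]. Gupta and Kumar [GK15] showed that repeatedly connecting and contracting the closest unsatisfied terminals also gives a constant ratio.

These methods pass through the distance scales in order, and each scale depends on the earlier ones. Parallel and distributed versions of moat growing keep this order [LP14, CML24]. In particular, Coupette, Montaseri, and Lenzen [CML24] obtain ratio $2+\varepsilon$ in polylogarithmic PRAM depth. In constant rounds, tree embeddings give ratio $O(\log n)$ in Euclidean and doubling spaces [Gor+26, BFO+26]. This leaves the following question.

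> *Can Steiner forest be approximated within a constant factor in $O(1)$ fully scalable MPC rounds? What is the best ratio, for Steiner forest and for Steiner tree?*

**Our contributions.** We show that it can, and that the best ratio for both problems is 2 under the conjecture. Table 1 compares the results.

| Problem | Metric | Ratio | Rounds | Source |
|---|---|---|---|---|
| Steiner tree, TSP | general | $2+\varepsilon$ | $O(1)$ | [OS26] |
| Steiner forest | general | $2+\varepsilon$ | $\operatorname{polylog} n$ | [CML24] |
| Steiner forest | general | $2+\varepsilon$ | $O(1)$ | Theorem 1.1 |
| Steiner forest | Euclidean | $O(\log n)$ | $O(1)$ | via [Gor+26] |
| Steiner forest | Euclidean | $O(1/\sigma)$ | $O(1)$ | Theorem 1.2 |
| all three | general | $2-\varepsilon$ | not $o(\log\log n)$, conditionally | Theorem 1.4 |

*Table 1: Fully scalable MPC results for fixed $\sigma$ and $\varepsilon$.*

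**Theorem 1.1.** *Fix $\sigma,\varepsilon\in(0,1)$. There is an $O(1)$-round randomized MPC algorithm that, given all pairwise distances of an $n$-point metric and a list of demands, returns a $(2+\varepsilon)$-approximate Steiner forest with high probability. It uses $n^\sigma$ local space and $\widetilde O(n^2)$ total space.*

**Theorem 1.2.** *Fix $\sigma\in(0,1)$. There is an $O(1)$-round randomized MPC algorithm that, given $n$ points in $\mathbb R^d$ and $O(n)$ demands, returns an $O(1/\sigma)$-approximate Steiner forest with high probability. It uses $(nd)^\sigma$ local space and $\widetilde O(nd)+O(n^{1+\sigma})$ total space.*

Both follow from one theorem on graphs. Call a weighted graph *$(h,\alpha)$-shallow* if every two vertices are joined by a path with at most $h$ edges whose length is at most $\alpha$ times their distance.

**Theorem 1.3.** *Fix $\sigma,\varepsilon\in(0,1)$ and $h,\alpha\ge1$. Let $G$ be an $(h,\alpha)$-shallow graph on $n$ vertices with integer lengths in $[1,n^{O(1)}]$, and let $m$ count its edges and the demands. A $(2+\varepsilon)$-approximate Steiner forest can be computed with high probability in $O(1)$ rounds, using $n^\sigma$ local space and $O(mn^\sigma)$ total space.*

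**Theorem 1.4.** *Fix $\sigma,\varepsilon\in(0,1)$ and assume the 1-vs-2-cycles conjecture. No $o(\log\log n)$-round MPC algorithm with $n^\sigma$ local space and polynomial total space returns, with probability at least $2/3$, a $(2-\varepsilon)$-approximate Steiner tree in every $n$-point metric with distances in $\{1,2\}$. The same holds for TSP.*

Our algorithms output a feasible edge set, which may contain cycles. Their number of rounds is independent of $n$ but doubly exponential in $1/(\sigma\varepsilon)$.

**Conceptual contribution and main insights.** The main contribution is the algorithm. From [OS26] we take the plan of simulating a sequential algorithm on small neighborhoods and then using leader compression and sampling. That plan relies on the cut property of MSTs, which has no counterpart for Steiner forest. We replace it by three ideas.

- Moat growing can be stopped and restarted. If few components are still growing, then contracting the edges bought so far lowers the optimum by almost half their cost.
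- The restarted process becomes local if bought edges keep a small positive length, which depends on both the scale and the location.
- The chains of dependence that remain between scales can be cut at random scales at negligible cost.

Theorem 1.4 adapts the cluster trees of Kuhn, Moscibroda, and Wattenhofer [KMW16] to set systems. It combines them with a reduction in the spirit of Ghaffari, Kuhn, and Uitto [GKU19].

## 2 Preliminaries

We write $\operatorname{len}(W)$ for the length of an edge set, $\operatorname{dist}$ for shortest-path distance, and $\operatorname{dist}^\beta$ for the least length of a path with at most $\beta$ edges. The optimum of an instance $I$ is $\mathrm{OPT}(I)$. We assume that $n$ is large in terms of all constants, and we set
$$k=\lfloor n^{\sigma/4}\rfloor,\qquad \kappa=k/\log^2n .$$
A sample taken at rate $1/\kappa$ misses a fixed $k$-element set with probability $n^{-\omega(1)}$.

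**Tokens and labels.** A *token* is a vertex at which some demand ends. After buying a path from a token $a$ to a vertex $b$, we may *move* $a$ to $b$. This replaces $a$ by $b$ in all demands and deletes the demands whose ends now coincide.

A vertex set is *balanced* if it contains both ends or neither end of every demand. Unions and differences of balanced sets are balanced.

Give each demand a formal variable, counted positively at one end and negatively at the other. The *label* of a vertex is the resulting sum. A set is balanced exactly when its labels sum to zero, and a move adds one label to another. The implementation substitutes random residues modulo a prime $n^{\Theta(1)}$ for the variables; compare the equality tests in [CML24]. It makes polynomially many tests, so all are correct with high probability.

**MPC primitives.** Sorting, aggregation by key, and broadcasting by key take $O(1/\sigma)$ rounds and linear total space [GSZ11]. They give the standard truncated Bellman–Ford search.

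**Lemma 2.1.** *Let some vertices of an $m$-edge graph be sources, each with an offset and a group. The value of a group at $v$ is the minimum of $\operatorname{offset}(s)+\operatorname{dist}^\beta(s,v)$ over its sources $s$. Every vertex can find its $k$ best groups in $O(\beta/\sigma)$ rounds and $O(\beta mk)$ total space. The paths attaining any selected values can be marked within the same bounds.*

*Proof.* Relax all edges $\beta$ times, keeping the best $k$ groups at each vertex and breaking ties by source identifiers. A discarded entry is not needed later, because each of its extensions is beaten by the same extension of $k$ other groups. To mark paths, follow the stored predecessor pointers backwards. ∎

The same proof allows a different edge set in each relaxation step. We also need a hopset, which is constructed in Appendix A.

**Lemma 2.2.** *Fix $h,\alpha$, and $\delta>0$. In $O(1)$ rounds and $O(mk+nk^2)$ total space, we can add $O(nk)$ edges to an $(h,\alpha)$-shallow graph $G$ so that, with high probability, the resulting graph $G^+$ is $(\beta,1+\delta)$-shallow for a constant $\beta$. Each new edge stands for a walk in $G$ of the same length. Any set of new edges can be unpacked into edges of $G$ within the same bounds.*

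## 3 Technical overview

In moat growing, every unbalanced component grows a ball around its tokens at unit speed. Two components merge when their balls touch. A balanced component stops growing, and its balls become free shortcuts for the others. The process runs through $\Theta(\log n)$ scales, and its state is a nested family of moats from all earlier scales.

**Forgetting the moats.** Stop at time $T$, when $\nu$ components are still growing. Buy the edges that are needed so far, contract them, and discard the moats. We prove that the cost of these edges is at most twice the decrease of the optimum, plus $O(T\nu)$. This inequality telescopes over restarts. For a random stopping time, $T\nu$ is a small fraction of the cost paid at nearby scales. We can therefore split the process into $O(\log n)$ *blocks*, each spanning a constant range of scales.

**Making the blocks local.** Sample some tokens as *hubs*, and let the *height* $r(v)$ be the distance from $v$ to the nearest hub. Fewer than $k$ tokens are closer to $v$ than $r(v)$, so they fit on one machine. We would like this machine to simulate all blocks at scales well below $r(v)$.

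Contracted edges prevent this, since they carry influence arbitrarily far. So at scale $u$, we shrink a bought edge at height $r$ only to a fraction $\delta\sqrt{u/r}$ of its length. A block then has range $O(\sqrt{ur})$. Both the errors and the ranges form geometric series over the scales $u\le r$.

**Cutting the remaining dependence.** Once the scale reaches the height of a token, the token moves to a hub. This leaves $O(1)$ blocks per token that cannot be simulated locally, and each block can be run globally in $O(1)$ rounds. However, tokens of different heights need different blocks, and these can form a dependent chain of length $\Theta(\log n)$.

We break the chain by periodic *resets*. A reset sends to a hub every token whose state is not locally computable. The intervals between resets can then run in parallel. One such *phase* reduces the number of tokens by a polynomial factor.

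**Roadmap.** Section 4 treats a single block. Section 5 proves Theorem 1.3, and Section 6 derives Theorems 1.1 and 1.2. Section 7 proves Theorem 1.4.

## 4 Key ingredients: Truncated moat growing and contraction

Throughout this section, $G$ has nonnegative rational lengths, $H$ is a set of vertices called hubs, and $A$ is the set of tokens outside $H$. Every pair $\{a,b\}\subseteq A$ has a weight $w(a,b)\ge0$. Every $a\in A$ also has one *hub pair* $\{a,\operatorname{hub}(a)\}$, where $\operatorname{hub}(a)\in H$. The weight of this pair is written $g(a)\ge0$.

### 4.1 Truncated moat growing

The procedure has a rational time unit $u$, a stopping time $T$ that is a multiple of $u$, and an integer parameter $\ell$. It maintains a rooted forest $\Phi$ of pairs on $A\cup H$, whose trees are called *moats*, and a radius $y(a)$ for every $a\in A\cup H$.

- A moat is *grounded* if it contains a hub.
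- A moat is *open* if it is neither grounded nor balanced.
- The *slack* of a pair is its weight minus the radii of its ends. The pair is *tight* if its slack is less than $2u$.
- A moat is *blocked* if it is not grounded and some tight pair leaves it.

> **Algorithm 1: GrowMoats$(u,T,\ell)$**
>
> Start with $\Phi=\emptyset$ and $y=0$. Perform $T/u$ *steps*, each consisting of two parts.
>
> 1. Repeat $\ell$ times. Every grounded moat is a leader, and every other moat is a leader with probability $1/2$. Each blocked nonleader selects its leaving pair of least slack, breaking ties by identifiers. If the other end lies in a leader, add the pair to $\Phi$. The merged moat keeps the root of the leader.
> 2. Every open moat that is not blocked *grows*: the radii of its tokens increase by $u$.
>
> Let $\Phi^*$ consist of the edges of $\Phi$ whose lower subtree is not balanced. Call its components *clusters*. Move the tokens of each cluster to its top vertex.

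Coins are indexed by the step, the repetition, and the root of the moat. A moat contains at most one hub, which is then its root.

Call a final moat *special* if it is open or grounded. Every cluster is a subtree with some balanced subtrees removed. Hence only the root clusters of special moats can be unbalanced, and the tokens left outside $H$ are exactly the roots of the open moats.

Let $\nu$ be the number of special moats. Counting in part 2 of each step, define
$$Y=u\sum_{\text{steps}}\#\{\text{growing moats}\},\qquad X=u\sum_{\text{steps}}\#\{\text{blocked moats}\}.$$

**Lemma 4.1.** *The procedure has the following properties.*

*(a) Every pair that is found tight has weight less than $2T$.*

*(b) $\mathbb E[X]\le(3/4)^\ell\,T|A|$.*

*(c) Moats have depth at most $3^{\ell T/u}$. Join two tokens of $A$ if their pair has weight less than $2T$. Then the new label of a token and its edges in $\Phi^*$ are determined by the labels, coins, and weights below $2T$ within $\exp(O(\ell T/u))$ hops of it.*

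*Proof.* (a) All radii are at most $T-u$ whenever tightness is tested.

(b) The tight pairs do not change during part 1. An unblocked, ungrounded moat therefore takes part in no merge. In each repetition, a blocked moat is absorbed with probability at least $1/4$. So in expectation at most $(3/4)^\ell|A|$ moats are blocked in part 2.

(c) A repetition raises the maximum depth from $d$ to at most $3d+1$. Its effect on a token depends only on the token's moat, the adjacent moats, and their neighbors. No information needs to pass through a hub. The final pruning uses only subtree sums. ∎

### 4.2 The contraction lemma

We assume that the weights are accurate in the following sense. There are $z\ge0$, a rational $\delta\in(0,1]$, and a vertex set $Z\supseteq H$ such that for all $a,b\in A$:

- **(W1)** $\operatorname{dist}(a,b)\le w(a,b)$ and $\operatorname{dist}(a,\operatorname{hub}(a))\le g(a)+z$.
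- **(W2)** $g(a)\le(1+\delta)\operatorname{dist}(a,Z)$, and $w(a,b)\le(1+\delta)\operatorname{len}(\pi)$ for every $a$–$b$ path $\pi$ that avoids $Z$.

Let $\mathrm{OPT}$ be the optimum before the procedure, and let $\mathrm{OPT}'$ be the optimum after each cluster is identified to a single vertex.

**Lemma 4.2 (Contraction lemma).** *For every outcome of the coins,*
$$w(\Phi^*)\le 2(\mathrm{OPT}-\mathrm{OPT}')+2\delta Y+X+(2u+z)|A|+4T\nu .$$

Steps 1 and 2 are variants of the dual bound and the degree argument of [AKR95, GW95]. Step 3 builds two solutions of the contracted instance and averages their costs.

#### 4.2.1 Step 1. Packing cuts

Put $y'=y/(1+\delta)$. Suppose that a moat $M$ grows in some step. We claim that at the end of this step,
$$y'(a)+y'(b)\le\operatorname{dist}(a,b)\qquad\text{for all }a\in M,\ b\in(A\cup H)\setminus M.\tag{1}$$
Every pair leaving $M$ had slack at least $2u$, so it still has nonnegative slack. Applied to hub pairs, this shows that $y(b)\le g(b)$ holds at all times for all $b\in A$. By (W2), $y'(b)\le\operatorname{dist}(b,Z)$. Hubs have radius zero. This proves (1) if a shortest $a$–$b$ path meets $Z$. Otherwise $b\in A$, and $y(a)+y(b)\le w(a,b)\le(1+\delta)\operatorname{dist}(a,b)$.

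Subdivide all edges of positive length into edges of a common length $\lambda$ that divides $u/(1+\delta)$. This changes neither optimum. Let $\partial U$ be the set of edges leaving a vertex set $U$.

**Lemma 4.3.** *There is a family $\mathcal U$ of vertex sets with $\lambda|\mathcal U|=Y/(1+\delta)$ and the following properties.*

*(a) The cuts $\partial U$ are pairwise disjoint. For each edge of a cut there is a token $a\in A$ whose distance to both ends is at most its final radius $y(a)$.*

*(b) Every $U\in\mathcal U$ is unbalanced and contains no hub.*

*(c) Every token lies in at most $T/((1+\delta)\lambda)$ sets of $\mathcal U$.*

*Proof.* Split each step into increments that raise $y'$ by $\lambda$. For each increment and each growing moat $M$, add the set
$$U=\{x:\operatorname{dist}(a,x)\le y'(a)\text{ for some }a\in M\},$$
using the radii before the increment. By (1), $U\cap(A\cup H)=M$. This gives (b) and (c).

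Say that $a$ *covers* an edge if one end of the edge is within distance $y'(a)-\lambda$ of $a$. An edge of $\partial U$ has length $\lambda$. No token of $M$ covers it before the increment, and some $a\in M$ covers it afterwards. If some $b\in A\setminus M$ also covered it afterwards, then $\operatorname{dist}(a,b)\le y'(a)+y'(b)-\lambda$, contradicting (1). So the edge is first covered in this increment, and only by this moat. This gives (a). ∎

**Corollary 4.4.** *Let $W$ be an edge set and let $Q\subseteq A$. Suppose that for every demand, $W$ either connects its two ends or connects each end to $Q\cup H$. Then $Y\le2\operatorname{len}(W)+T|Q|$.*

*Proof.* Each $U\in\mathcal U$ contains exactly one end of some demand and contains no hub. So either $W$ meets $\partial U$, or $U$ meets $Q$. By (a) and (c), $Y\le(1+\delta)\operatorname{len}(W)+T|Q|$. ∎

#### 4.2.2 Step 2. Routing through the moats

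The next lemma shows that $2Y$ pays for $\Phi^*$ and also for one passage through every final moat.

**Lemma 4.5.** *For each final moat $M$, let $P_M$ be a multiset of its vertices, called ports. Assume that $P_M$ includes the root if $M$ is special. Let $\Psi$ be the union of $\Phi^*$ and all paths of $\Phi$ between ports. Then*
$$w(\Psi)+\sum_M\sum_{a\in P_M}y(a)\le 2Y+X+2u|A|+T\sum_M(|P_M|-2)_+ .$$

*Proof.* For a moat in part 2 of some step, define its *degree* as the number of edges of $\Psi$ leaving it plus the number of ports in it. An edge is tight when it enters $\Phi$, and until then its ends lie in different moats. Also $|\Phi|\le|A|$. Hence the left side is at most
$$2u|A|+u\sum_{\text{steps}}\ \sum_{M'\text{ growing}}\deg(M').$$

Fix a step. Its moats are subtrees of the final forest, so contracting them turns $\Psi$ into a forest. Suppose that a moat $M'$ of this step contains no port and has exactly one leaving edge $e\in\Psi$. We show that $M'$ is open.

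The edge $e$ lies on no path between ports, so $e\in\Phi^*$. The moat $M'$ does not contain the root of a special moat, so it is not grounded. It is obtained from the full subtree at its top vertex by removing the subtrees that hang below $M'$. Exactly one of these subtrees, the one below $e$, is unbalanced. Indeed, each of the others either lies below an edge outside $\Phi^*$ or is a final moat that is not special. Hence $M'$ is unbalanced, and so it is open.

Now take a tree of the contracted forest that contains $p$ ports. The values $\deg-2$ of its nodes sum to $p-2$. If the tree has an edge, then each node that does not grow either has degree at least 2, or has degree 1 and is blocked. So the sum of $\deg-2$ over its growing nodes is at most $(p-2)_+$ plus its number of blocked nodes. This bound also holds for a tree with a single node.

The ports of a final moat all lie in one tree. Summing over the trees and over the $T/u$ steps proves the lemma. ∎

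#### 4.2.3 Step 3. Averaging two solutions

*Proof of Lemma 4.2.* Let $R$ be an optimal solution. For an edge set $W$, let $W_{\rm in}$ consist of its edges that lie in a cut of Lemma 4.3, and let $W_{\rm out}=W\setminus W_{\rm in}$. Call a demand *remaining* if its ends lie in different clusters. Both ends then lie in root clusters of special moats.

*First solution: discard the unneeded part of $R$.* The remaining demands form a graph on at most $\nu$ clusters. Choose a spanning forest of this graph. For each chosen demand take a path in $R$ between its ends. Let $R'$ be the union of these paths and $Q$ the set of their ends. Then $R'$ is feasible for the contracted instance, and $|Q|\le2\nu$.

Every $U\in\mathcal U$ has $|\partial U\cap R|\ge1$. If $U$ misses $Q$, then $|\partial U\cap R'|\ne1$, because a path that enters $U$ must leave it again. Therefore $2|\partial U\cap R|-|\partial U\cap R'|$ is at least 2 when $U$ misses $Q$, and it is always at least 1. Summing over $\mathcal U$ and using Lemma 4.3(c) gives
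$$2\operatorname{len}(R_{\rm in})-\operatorname{len}(R'_{\rm in})\ge\frac{2Y}{1+\delta}-2T\nu .$$
Consequently,
$$\mathrm{OPT}'\le\operatorname{len}(R_{\rm out})+2\operatorname{len}(R_{\rm in})-2Y+2\delta Y+2T\nu.\tag{2}$$

*Second solution: reroute $R$ through the moats.* Build an auxiliary graph from $R_{\rm out}$ by adding a node for each final moat and two kinds of *links*, each with a port.

- Link each $a\in A\cup H$ to the node of its moat, with port $a$.
- For each edge of $R_{\rm in}$, take the token $a$ from Lemma 4.3(a). Link both ends of the edge to the node of the moat of $a$, with port $a$.

The vertex of $G$ at the end of a link with port $a$ is within distance $y(a)$ of $a$.

For every remaining demand, the auxiliary graph connects the two moat nodes of its ends. Take a minimal subgraph with this property. It is a forest whose leaves are nodes of special moats. Hence $\sum(\deg-2)_+\le\nu$ over its nodes. Let $P_M$ consist of the ports of its links at $M$, together with the root if $M$ is special. Then $\sum_M(|P_M|-2)_+\le2\nu$.

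Now take $R_{\rm out}$, a shortest path to the port of each chosen link, and a shortest path for each pair in $\Psi\setminus\Phi^*$. This is feasible for the contracted instance, where the pairs of $\Phi^*$ are free. By (W1) and Lemma 4.5,
$$\mathrm{OPT}'\le\operatorname{len}(R_{\rm out})+2Y-w(\Phi^*)+X+(2u+z)|A|+2T\nu.\tag{3}$$

Add (2) and (3). The terms $\pm2Y$ cancel, and $\operatorname{len}(R_{\rm out})+\operatorname{len}(R_{\rm in})=\mathrm{OPT}$. ∎

## 5 $(2+\varepsilon)$-approximate Steiner forest in shallow graphs

### 5.1 Overall algorithm

The algorithm repeats the phase described by the next lemma. Here $\delta$ is a sufficiently small constant power of two, and $\Lambda$ is a guess for the optimum of the original instance. All lengths will be dyadic rationals with $O(\log n)$ bits. The constants hidden in $O(\delta)$ are absolute.

**Lemma 5.1.** *Let $I$ be an instance with $N>k$ tokens on an $(h,\alpha)$-shallow graph $G$ with positive lengths. In $O(1)$ rounds, with $n^\sigma$ local space and $\widetilde O(mk+nk^2)$ total space, we can buy edges of total length at most $b$ and compute an instance $I'$ with $N'$ tokens such that:*

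*(i) $I'$ arises by moving tokens along bought edges and adding $\widetilde O(nk)$ new edges, whose ends are connected by bought edges. Its graph is $(h,\alpha/\delta)$-shallow.*

*(ii) $\mathbb E[\,b+2\,\mathrm{OPT}(I')\,]\le2\,\mathrm{OPT}(I)+O(\delta)(\mathrm{OPT}(I)+\Lambda)$.*

*(iii) $\mathbb E[N']\le(1+\mathrm{OPT}(I)/\Lambda)\,N/k^{1/3}$.*

*More precisely, these bounds hold for a random process with which the implementation agrees with high probability.*

*Proof of Theorem 1.3 assuming Lemma 5.1.* Suppose first that $\mathrm{OPT}\le\Lambda\le2\,\mathrm{OPT}$. Apply Lemma 5.1 until at most $k$ tokens remain. Give up if this needs more than $\lceil24/\sigma\rceil$ phases.

For the last instance $I''$, compute $(1+\delta)$-approximate distances between all tokens by Lemmas 2.2 and 2.1. On one machine, run the algorithm of [GW95] on the complete graph of the tokens. Its cost is at most twice the value of the relaxation that requires one unit of capacity across every unbalanced cut. Double the trees of an optimal solution, shortcut them to cycles on the tokens, and give the cycles capacity $1/2$. This is feasible for the relaxation, so the cost is at most $2(1+\delta)\mathrm{OPT}(I'')$.

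Output all bought edges that belong to the original graph. By (i), they connect every demand.

By (ii) and induction, the expected optimum stays $O(\Lambda)$ when $\delta\le\sigma$. Summing (ii) over the phases bounds the expected total cost by $(2+O(\delta/\sigma))\mathrm{OPT}$. For a suitable $\delta=\Theta(\sigma\varepsilon)$, this is at most $(2+\varepsilon/2)\mathrm{OPT}$. By Markov's inequality, the cost is at most $(2+\varepsilon)\mathrm{OPT}$ with probability at least $\varepsilon/6$.

By (iii) and Markov's inequality, a phase fails to divide the number of tokens by $k^{1/6}$ with probability $O(k^{-1/6})$. So we give up with probability $o(1)$.

Finally, try all $O(\log n)$ relevant powers of two as $\Lambda$, each with $O(\varepsilon^{-1}\log n)$ independent runs in parallel. Return the cheapest completed solution. ∎

### 5.2 Proof of Lemma 5.1: One phase

We first define the phase as a sequential process. We then prove that it is local, bound its cost, and evaluate it in constant rounds.

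#### 5.2.1 The process

Let $S$ be the set of the $N$ initial tokens. Apply Lemma 2.2, and let $D$ be the $\beta$-hop distance in $G^+$. Then $\operatorname{dist}\le D\le(1+\delta)\operatorname{dist}\le2\operatorname{dist}$. In this subsection $\operatorname{dist}$ always refers to $G$.

**Hubs.** Let $L(v)$ list the $k$ vertices of $S$ nearest to $v$ under $D$. Sample $H\subseteq S$ at rate $1/\kappa$. We condition on the high-probability event that $|H|\le2N/\kappa$ and that every list contains a hub. The *height* of $v\in S$ is $r(v)=D(v,H)$. Thus $L(v)$ contains every $x\in S$ with $D(v,x)<r(v)$. The height $r(e)$ of a pair $e$ is the smaller height of its two ends.

**Constants.** Let $B=1/\delta$ and $\ell=5B$. Let $R_0$ be the hop bound of Lemma 4.1(c) for $T/u=4^B$. Define
$$\rho=2\cdot4^B(R_0+3),\qquad C=(256\rho/\delta)^2,\qquad c=\lceil(\log_2C)/B\rceil,\qquad P=cC\,4^{B(c+1)}.$$

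**Scales.** There are $J=\lfloor(\log_2\kappa)/(2B)\rfloor$ blocks. Let $u_1$ be the power of two in $(\delta\Lambda/(2N),\,\delta\Lambda/N]$. Set $u_{j+1}=2^{i_j}u_j$, where the $i_j$ are independent and uniform in $\{B+1,\dots,2B\}$. Then
$$2^{-B}\sqrt\kappa\,u_1\le u_{J+1}\le\kappa u_1.\tag{4}$$

**Zones.** Choose $s$ uniformly from $\{c+2,\dots,c+1+P\}$. The blocks $s,s+P,s+2P,\dots$ are *resets*. Let $z_j=u_j$ for $j<s$. Otherwise let $z_j=\max\{u_j,Cu_{j_0}\}$, where $j_0\le j$ is the latest reset. The sequence $z_j$ is nondecreasing, and $u_j\le z_j\le Cu_j$. The *zone* of block $j$ is $Z_j=\{v\in S:r(v)\le z_j\}$, and we put $V_j=S\setminus Z_j$.

**Blocks.** The process buys pairs of vertices of $S$, paying $D(e)$ once for each pair $e$. Block $j$ does the following.

1. Every token in $Z_j\setminus H$ buys the pair to its nearest hub and moves there.
2. Let $K_j$ be the complete graph on $S$ with the following lengths.
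   - A pair $e$ that has not been bought has length $D(e)$.
   - A bought pair with an end in $Z_j$ has length $0$.
   - A bought pair $e\subseteq V_j$ has length $\theta_j(e)D(e)$, where $\theta_j(e)$ is the power of two satisfying
   $$\delta\sqrt{u_j/r(e)}\le\theta_j(e)<2\delta\sqrt{u_j/r(e)}.$$
3. For tokens $a,b\in V_j$, let $w(a,b)$ be their distance in $K_j[V_j]$. Let $g(a)$ be the distance from $a$ to $Z_j$ in $K_j$. Take a shortest path that ends at its first zone vertex $x$, and let $\operatorname{hub}(a)$ be the hub nearest to $x$.
4. Run GrowMoats$(u_j,u_{j+1},\ell)$. For each edge of $\Phi^*$, buy the pairs on its shortest path. For a hub pair, also buy $\{x,\operatorname{hub}(a)\}$.

To make the shortest paths canonical, each block gives the vertices fresh random priorities in $[n^{O(1)}]$. Among shortest paths we prefer the least total priority, and then the lexicographically first path. Lengths inside $V_j$ are positive, so a shortest path is determined by its vertex set. By the isolation lemma [MVV87], the priorities alone break all ties with high probability.

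Let $N_j$ be the number of tokens outside $H$ at the start of block $j$, for $j\le J+1$. These token sets are nested and shrink with $j$.

#### 5.2.2 Locality

For $v\in S\setminus H$, let $\mathcal B(v)=\{x\in S:D(v,x)\le r(v)/16\}$. This set contains every $x\in S$ with $\operatorname{dist}(v,x)\le r(v)/32$. For $x,x'\in\mathcal B(v)$ we have
$$r(x)\ge\operatorname{dist}(x,H)\ge \frac{r(v)}2-\frac{r(v)}{16}>\frac{r(v)}4\ge D(x,x').\tag{5}$$
So $x'\in L(x)$. A machine that collects the lists of the members of $L(v)$ therefore knows $D$ on all of $\mathcal B(v)$.

**Lemma 5.2.** *Consider a path in $K_j[V_j]$ that starts at $v$ and has length at most $\lambda$. If $L:=(2\lambda/\delta)\sqrt{r(v)/u_j}\le r(v)$, then the path has $D$-length at most $L$. This holds for every set of bought pairs.*

*Proof.* If $\operatorname{dist}(v,x)\le r(v)$, then $r(x)\le2\operatorname{dist}(x,H)\le4r(v)$. Every edge $e$ of $K_j[V_j]$ at such a vertex $x$ has length at least $(\delta/2)\sqrt{u_j/r(v)}\,D(e)$. By induction along the path, every prefix has $D$-length at most $L$, and so ends within distance $r(v)$ of $v$. ∎

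The *state* of a vertex consists of its label and the bought pairs incident to it. The *simulation at $v$* is the process run on the vertex set $\mathcal B(v)$ alone, with empty zones and $g=\infty$. It uses the true initial labels, heights, scales, coins, and priorities. It does not depend on $s$.

**Lemma 5.3.** *If $r(v)>Cu_j$, then the state of $v$ at the start of block $j$ is the same in the process and in the simulation at $v$.*

*Proof.* For $i<j$ let $L_i=(4\rho/\delta)\sqrt{u_ir(v)}$. Put $d_i=L_i+\dots+L_{j-1}$, with $d_j=0$. The scales grow by a factor of at least 4, so
$$d_1\le(4\rho/\delta)\sqrt{u_jr(v)}<r(v)/64 .$$
By (5), all heights in $\mathcal B(v)$ exceed $r(v)/4>Cu_j/4\ge z_i$ for every $i<j$. Thus $\mathcal B(v)$ misses the zones of these blocks.

We show by induction on $i$ that the two executions agree at the start of block $i$ on all $x\in S$ with $\operatorname{dist}(v,x)\le d_i$. This is clear for $i=1$. Assume it for some $i<j$, and let $\operatorname{dist}(v,x)\le d_{i+1}$.

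We have $r(v)/4<r(x)\le4r(v)$. Apply Lemma 5.2 in either execution. It shows that a path from $x$ of length at most $\rho u_i$ that avoids the zone has $D$-length at most $L_i$. Such a path stays within distance $d_i$ of $v$.

No path from $x$ of length at most $\rho u_i$ enters the zone. Suppose one did, and let $e$ be its first edge into the zone. If $e$ has not been bought, then $D(e)\le\rho u_i$. If it has, then it was bought on a shortest path in an earlier block, because all other purchases have both ends in the zone. In that case $D(e)<2u_i$ by Lemma 4.1(a). Either way, a zone vertex lies within distance $d_i+\rho u_i\le r(v)/32$ of $v$, which is impossible.

Hence the ball of radius $\rho u_i$ about $x$ in $K_i$ is the same in both executions, with the same states and lengths. A pair at $x$ can be bought only for an edge of $\Phi^*$ whose ends lie within $K_i$-distance $2u_{i+1}$ of $x$. Since $\rho u_i\ge2u_{i+1}(R_0+3)$, Lemma 4.1(c) shows that the ball determines the new state of $x$. ∎

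#### 5.2.3 Cost analysis

Let $b_j$ be the amount paid in block $j$, and let $b=\sum_jb_j$. Let $o_j$ be the optimum of $I$ after every pair bought before block $j$ is added as an edge of length zero. Tokens move only along such pairs, so the moves do not affect $o_j$. Write $\mathrm{OPT}=o_1=\mathrm{OPT}(I)$.

Let $f_j$ be the total length in $K_j$ of the bought pairs. For a fixed pair $e$, the sum of $\theta_j(e)$ over the blocks with $u_j<r(e)$ is at most $4\delta$. Hence
$$\sum_jf_j\le4\delta b.\tag{6}$$

Let $G_j$ be $G$ together with the bought pairs at their lengths in $K_j$. Its optimum is at most $o_j+f_j$. After the clusters of block $j$ are identified, its optimum is at least $o_{j+1}$.

The weights of block $j$ satisfy (W1) and (W2) in $G_j$, with $z=z_j$ and $Z=Z_j$. Condition (W1) follows from $D\ge\operatorname{dist}$. For (W2), cut a path of $G_j$ at its bought pairs and replace each piece lying in $G$ by one edge of $K_j$.

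Each token causes at most one purchase from a zone vertex to its nearest hub, at cost at most $z_j$. So $b_j\le w(\Phi^*)+z_jN_j$. Let $Y_j$ and $X_j$ be the values of $Y$ and $X$ in block $j$. Lemma 4.2 gives
$$b_j\le2(o_j-o_{j+1})+2f_j+2\delta Y_j+X_j+4z_jN_j+4u_{j+1}(N_{j+1}+|H|).\tag{7}$$

We control the error terms through the quantity $\mathcal E=\sum_{j=1}^{J+1}u_jN_j$. The first lemma shows that resets are cheap.

**Lemma 5.4.** $\mathbb E\bigl[\sum_{j\le J}z_jN_j\bigr]\le2\,\mathbb E[\mathcal E]$.

*Proof.* Fix all randomness except $s$. Let $\widehat N_j\le N_j$ count the tokens of height greater than $Cu_j$ at the start of block $j$. By Lemma 5.3, $\widehat N_j$ does not depend on $s$.

Let $j_0$ be a reset. A token counted by $N_{j_0}$ has height greater than $u_{j_0-1}\ge Cu_{j_0-c-1}$. Hence $N_{j_0}\le\widehat N_{j_0-c-1}$. The reset raises $z_j$ above $u_j$ in at most $c$ blocks. So it contributes at most
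$$cCu_{j_0}N_{j_0}\le P\,u_{j_0-c-1}\widehat N_{j_0-c-1}$$
to $\sum_j(z_j-u_j)N_j$. Each block is a reset with probability at most $1/P$. The expected total contribution is therefore at most $\sum_ju_j\widehat N_j$, which is at most $\mathcal E$ for every $s$. ∎

Next we use the random stopping times. Let $\overline Y_j\ge Y_j$ and $\overline X_j\ge X_j$ be the values that would result if GrowMoats in block $j$ continued until time $4^Bu_j$. Since $(3/4)^\ell4^B\le1$, Lemma 4.1(b) gives
$$\mathbb E\Bigl[\sum_j\overline X_j\Bigr]\le\mathbb E[\mathcal E].\tag{8}$$

**Lemma 5.5.** *For every outcome, $\sum_j\overline Y_j\le5b+\mathcal E+2\,\mathrm{OPT}$. Moreover, $\mathbb E[\mathcal E]=O(\delta)(\Lambda+\mathrm{OPT}+\mathbb E[b])$.*

*Proof.* Apply Corollary 4.4 in $G_j$ to the continued run of block $j$. For $j<J$, let $W$ consist of the bought pairs of $G_j$ and of shortest paths for the pairs that the actual process goes on to buy in blocks $j$ and $j+1$. Let $Q$ be the actual tokens outside $H$ at the start of block $j+2$. As $4^Bu_j\le u_{j+2}$, we obtain
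$$\overline Y_j\le2(f_j+b_j+b_{j+1})+u_{j+2}N_{j+2}.$$
For $j=J$, take an optimal solution as $W$, and $Q=\emptyset$. This gives $\overline Y_J\le2(\mathrm{OPT}+f_J)$. Summing and using (6) proves the first claim, since we may assume $\delta\le1/8$.

For the second claim, fix $s$, the history before block $j$, and the coins and priorities of block $j$. This fixes the continued run, and $i_j$ is still uniform. Let $n_i$ be the number of open moats after $2^i$ steps, so that $N_{j+1}=n_{i_j}$.

The number of open moats never increases, and each open moat either grows or is blocked. So steps $2^{i-1}+1,\dots,2^i$ contribute at least $2^{i-1}u_jn_i$ to $\overline Y_j+\overline X_j$. Therefore the conditional expectation of $u_{j+1}N_{j+1}$ is
$$\frac1B\sum_{i=B+1}^{2B}2^iu_jn_i\le2\delta(\overline Y_j+\overline X_j).$$
Together with $u_1N_1\le\delta\Lambda$, inequality (8), and the first claim, this yields
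$$\mathbb E[\mathcal E]\le\delta\Lambda+2\delta\bigl(5\,\mathbb E[b]+2\,\mathbb E[\mathcal E]+2\,\mathrm{OPT}\bigr).$$
Rearranging finishes the proof. ∎

We can now prove (i)–(iii). By (4), $\sum_ju_{j+1}|H|\le2u_{J+1}|H|\le4\delta\Lambda$. Sum (7) over all blocks, and apply (6), (8), and Lemmas 5.4 and 5.5. This gives
$$\mathbb E[b+2o_{J+1}]\le2\,\mathrm{OPT}+O(\delta)(\Lambda+\mathrm{OPT}+\mathbb E[b]).$$
For small $\delta$, it follows that $\mathbb E[b]=O(\mathrm{OPT}+\Lambda)$. So both the error term above and $\mathbb E[\mathcal E]$ are $O(\delta)(\mathrm{OPT}+\Lambda)$.

For every bought pair $e$, we buy a walk in $G$ of length $D(e)$ and add $e$ to $G$ with length $\delta D(e)$. Together with the moved demands, this defines $I'$. No distance shrinks below $\delta$ times its old value, which proves (i). We have $\mathrm{OPT}(I')\le o_{J+1}+\delta b$, which proves (ii). Finally, $N'\le|H|+\mathcal E/u_{J+1}$. By (4),
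$$\mathbb E[N']\le 2N/\kappa+O(2^B)(1+\mathrm{OPT}/\Lambda)\,N/\sqrt\kappa ,$$
which proves (iii) for large $n$.

#### 5.2.4 MPC implementation

Draw all randomness in advance. Compute the lists and heights by Lemma 2.1. For every $v\in S\setminus H$, gather $\mathcal B(v)$ with its distances, heights, labels, and random bits on one machine. This takes $O(k^2)$ words per vertex.

**Running one block.** Suppose that the states of the vertices of $V_j$ are known. Send the bought pairs inside $\mathcal B(v)\cap V_j$ to the machine of each $v\in V_j$. This machine computes the shortest paths from $v$ in $K_j[\mathcal B(v)\cap V_j]$ and records them as at most $k$ *shortcuts*.

By Lemma 5.2, a path in $K_j[V_j]$ from $v$ of length at most $\delta u_j/64$ has $D$-length at most $r(v)/32$. So it stays in $\mathcal B(v)$.

Now consider a shortest path from step 3 of length less than $2u_{j+1}$. Repeatedly replace the longest next subpath inside $V_j$ of length at most $\delta u_j/64$ by a shortcut, and then take one more edge. This represents the path by $O(4^B/\delta)$ hops. Each hop is a shortcut, a bought pair, or a pair at length $D$. A hop of the last kind is simulated by $\beta$ relaxation steps in $G^+$.

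Lemma 2.1 can therefore search these paths in $O(1)$ rounds, with intermediate hops allowed to end only in $V_j$. The search never underestimates a weight, and it is exact below $2u_{j+1}$. By Lemma 4.1(a), this is all that GrowMoats needs. Total priorities are carried along to select the canonical paths.

One search from the zone gives $g$ and $\operatorname{hub}$. To find the tight leaving pairs of least slack, make each token $a$ a source with offset $-y(a)$, and let its group be its moat. The two best groups at a token include the best moat other than its own. An aggregation over each moat finishes the selection.

GrowMoats has constantly many repetitions, and its trees have constant depth. So a block, including pruning and path marking, takes $O(1)$ rounds. It buys $O(nk)$ pairs.

**Running all blocks.** Cut the process immediately after step 1 of every reset. Each resulting interval meets at most $P+c+2$ blocks. The first interval starts from the input.

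An interval that starts in a reset $j$ needs only the states of the vertices in
$$V_j=\{v:r(v)>Cu_j\}.$$
Indeed, no token remains in $Z_j\setminus H$, later paths use no pair with both ends in the zone, and the process never reads the label of a hub. Step 1 does not change the states in $V_j$. By Lemma 5.3, the machine of each $v\in V_j$ computes the state of $v$ without communication.

So we run all $O(\log n)$ intervals in parallel, each for $O(1)$ rounds. We take the union of their purchases, add up the labels delivered to each hub, and read the other tokens from the last interval. The stored pointers and Lemma 2.2 unpack the bought pairs. The total space is $\widetilde O(mk+nk^2)$. This completes the proof of Lemma 5.1. ∎

## 6 Steiner forest in general metrics and Euclidean spaces

We first make the lengths integral. Let $\Delta>0$ be the largest distance between the ends of a demand, so that $\Delta\le\mathrm{OPT}\le n\Delta$. Put $\eta=\varepsilon\Delta/n$. Give each pair of distinct points the *rounded length* $\min\{\lceil\operatorname{dist}/\eta\rceil,n^3\}$.

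These lengths form a metric whose optimum is at most $\mathrm{OPT}/\eta+n\le(1+\varepsilon)\mathrm{OPT}/\eta=O(n^2)$. A constant-factor approximation thus uses no edge of rounded length $n^3$. Its true cost is at most $\eta$ times its rounded cost.

*Proof of Theorem 1.1.* The complete graph of a metric is $(1,1)$-shallow, so Theorem 1.3 gives the ratio after rescaling $\varepsilon$.

To bound the space, note that the original edges are used only in relaxation steps. Store them in square tiles of side $n^{\sigma/2}$. In a step, a tile receives the lists of its columns and returns the best $k$ groups for each of its rows. These $O(kn^{\sigma/2})$ words are fewer than the tile already holds. All added edges need $\widetilde O(nk^2)$ space. So the total space is $\widetilde O(n^2)$. ∎

*Proof of Theorem 1.2.* Reduce the dimension to $O(\log n)$ with constant distortion by the Johnson–Lindenstrauss transform, as in [JMNZ24]. We then build the standard two-hop spanner from locality-sensitive hashing [DIIM04].

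Let $\gamma=40/\sigma$. For each scale $t=2^i\eta\le2n^3\eta$ with $i\ge0$, consider the hash $x\mapsto\lfloor(\langle\xi,x\rangle+\zeta)/(\gamma t)\rfloor$. Here $\xi$ is a standard Gaussian vector and $\zeta$ is uniform in $[0,\gamma t)$. Points within distance $t$ collide with probability at least $1-1/\gamma$. Points farther apart than $\gamma t$ collide with probability at most $1/2$.

Concatenate $\lceil5\log_2n\rceil$ such hashes. The two probabilities become $\Omega(n^{-\sigma/4})$ and at most $n^{-5}$. Take $n^{\sigma/4}\log^2n$ independent concatenations per scale, and connect each bucket by a star. Add one star on all points, to serve the pairs of rounded length $n^3$.

With high probability, every pair is now joined by at most two edges of total rounded length $O(\gamma)$ times its own. The graph is therefore $(2,O(1/\sigma))$-shallow, and its optimum is $O(1/\sigma)$ times the rounded optimum. It has $\widetilde O(n^{1+\sigma/4})$ edges. Apply Theorem 1.3 with $\sigma/2$ in place of $\sigma$. ∎

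## 7 The ratio 2 is optimal in constant rounds

We view a bipartite graph as a set system, with *elements* on one side and *sets* on the other. In our instance, any solution with ratio below 2 must use many *good* sets. Locally, these look the same as the far more numerous *decoys*.

**Lemma 7.1.** *Fix $q\ge2$. For every $t\ge2$ there is a bipartite graph $\Gamma$ with $\exp(O(t^2\log t))$ vertices and girth greater than $2t+2$, in which every set has $q$ elements and the following hold.*

*(a) The good sets partition a collection of $M$ main elements. There are at most $M/q$ other elements. Every set that is not good contains at most one main element.*

*(b) At least $qM$ of the other sets are decoys.*

*(c) The radius-$t$ balls about all good sets and all decoys are isomorphic rooted trees.*

*Proof.* **Construction.** Let $\mu=q^2(t+1)$. Elements are grouped into classes indexed by words, and each class has an *entry port*. The empty word has entry port $0$, and its elements are the main elements. A class $x$ with $|x|\le t$ and entry port $p\le t$ has a child $xj$ for each $j\in\{0,\dots,t\}\setminus\{p\}$. The entry port of $xj$ is $j+1$.

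Class $x$ has $q\mu^{t+1}((q-1)/\mu)^{|x|}$ elements. Partition the main elements into good sets, which form their port $0$.

For each child $xj$, create sets consisting of one element of $x$ and $q-1$ elements of $xj$. Each element of $x$ lies in $\mu^j$ of these sets, which form its port $j$. Each element of $xj$ lies in $\mu^{j+1}$ of them, which form its port $j+1$. The class sizes make these counts consistent. For now we allow parallel edges.

The decoys are the $\mu M$ sets in port $1$ of the main elements. Since $(t+1)(q-1)/\mu\le1/(q+1)$, properties (a) and (b) hold.

**Colors.** Let $\chi_0$ be constant, and let $\chi_{r+1}(v)$ be the multiset of the values of $\chi_r$ at the neighbors of $v$. Then $\chi_{r+1}$ determines $\chi_r$, and the elements of a class have equal colors. We show that the empty word and the word $1$ have the same $\chi_{2t-2}$. These colors are not affected by the restriction $|x|\le t$, so we drop it for this argument. Every class with entry port at most $t$ then has ports $0,\dots,t$, and port $j$ holds $\mu^j$ sets.

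Call a class *$r$-regular* if, for every $i\ge0$, its $i$-th ancestor has entry port at most $t-r+1+i$ whenever it exists. The $0$-th ancestor is the class itself. Write $y\omega\approx_ry'\omega$ if $y$ and $y'$ are $(r-|\omega|)$-regular. Note that $\approx_r$ implies $\approx_{r-1}$.

We claim that $x\approx_rx'$ implies $\chi_{2r}(x)=\chi_{2r}(x')$. The case $r=0$ is trivial. For $r\ge1$, it suffices to match, port by port, the members of a set at $x$ with those of a set at $x'$ so that matched classes are related by $\approx_{r-1}$.

- Suppose that $\omega$ is nonempty. Then $x$ and $x'$ have the same entry port. The classes themselves, their parents, and their corresponding children are all related by $\approx_{r-1}$.
- Suppose that $\omega$ is empty. Then both classes have ports $0,\dots,t$. If $j$ is the entry port of neither class, then $x\approx_{r-1}x'$ and $xj\approx_{r-1}x'j$. Otherwise $j\le t-r+1$. In that case every member of a set in port $j$ belongs to the class itself, to its parent, or to a child with entry port at most $t-r+2$. All these classes are $(r-1)$-regular.

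This proves the claim. The empty word and the word $1$ are both $(t-1)$-regular. Hence good sets and decoys have the same $\chi_{2t-1}$, and so the same $\chi_t$.

**Girth.** Let $d\le2\mu^{t+1}$ be the maximum degree. By [ES63] and a double cover, there is a $d$-regular bipartite graph of girth greater than $2t+2$ on $d^{O(t)}$ vertices. Properly color the edges of both graphs with $d$ colors. Let $\Gamma$ join $(v,x)$ to $(v',x')$ whenever $vv'$ and $xx'$ are edges of the same color.

The graph $\Gamma$ covers our multigraph, so it inherits (a), (b), and the values $\chi_r$. It maps locally injectively to the second graph, so it has the required girth.

Finally, $\chi_t$ determines the radius-$t$ ball of a vertex. Indeed, the depth-$r$ branch entered by an edge from $v$ to $v'$ is determined by $\chi_r(v')$ and $\chi_{r-1}(v)$. This follows by induction, since removing $\chi_{r-1}(v)$ from the multiset $\chi_r(v')$ leaves the colors of the children of $v'$. This proves (c). ∎

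Let $q=\lceil16/\varepsilon\rceil$. Take any number of disjoint copies of $\Gamma$, and let $M$ now count all their main elements. We define two instances.

- **Steiner tree.** The points are the elements and the sets, and the terminals are the elements. An element and a set containing it are at distance 1. A solution *uses* a set if it has at least two unit edges at that set.
- **TSP.** The points are the elements. Two elements of a common set are at distance 1. A tour *uses* a set if it has an edge between two elements of that set.

All other distances are 2.

**Lemma 7.2.** *In both instances, a $(2-\varepsilon)$-approximate solution costs at most $2M$ and uses at least an $\varepsilon/2$ fraction of the good sets. Any solution of cost at most $2M$ uses at most an $\varepsilon/8$ fraction of the decoys.*

*Proof.* Serve each good set by a star or a path of unit edges, and join these pieces and the other elements arbitrarily. This shows $\mathrm{OPT}\le(1+4/q)M$. So a $(2-\varepsilon)$-approximation costs at most $(2-\varepsilon/2)M$.

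We claim that a solution using $U$ good sets costs at least $2M-qU$. In a tour, at most $qU$ unit edges lie in good sets. Every other unit edge touches an element that is not main, and each such element has degree 2. A tour costs twice the number of elements minus its number of unit edges, so the claim holds for TSP.

For Steiner tree, root a tree of the solution at an element that is not main. Charge each main element $v$ for its parent edge. Suppose that this is a unit edge and that the good set of $v$ is unused. Then the parent of $v$ is a set, and no other main element is attached to it by a unit edge. Charge $v$ also for the parent edge of this set. No edge is charged twice, so the claim follows.

Thus $U\ge(\varepsilon/2)M/q$, which is an $\varepsilon/2$ fraction of the good sets.

By the girth bound, different sets are used through different edges. So a solution of cost at most $2M$ uses at most $2M$ of the at least $qM$ decoys. ∎

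*Proof of Theorem 1.4.* Suppose that such an algorithm exists. Let $\pi$ be a permutation of $[W]$, and let $t=\lfloor(\log W)^{1/3}\rfloor$. Then $\Gamma$ has size $W^{o(1)}$ and fits on one machine. Given $i_0\in[W]$ and $Q\subseteq[W]$, we show how to decide whether $\pi^t(i_0)\in Q$.

Choose a good set $s_1$ and a decoy $s_0$ of $\Gamma$ uniformly at random. Identify their radius-$t$ balls with one rooted tree. Create a vertex $(v,i)$ for every tree vertex $v$ and every $i\in[W]$. Join $(v,i)$ to $(v',\pi(i))$ whenever $v'$ is a child of $v$. This gives $W$ disjoint copies of the tree.

For each $i$, the depth-$t$ vertices with second coordinate $i$ lie in one copy. Attach to them the part of $\Gamma$ outside the ball of $s_1$ if $i\in Q$, and outside the ball of $s_0$ otherwise.

The result always consists of $W$ disjoint copies of $\Gamma$. The set $(\text{root},i_0)$ is a copy of $s_1$ if $\pi^t(i_0)\in Q$, and a copy of $s_0$ otherwise.

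Name the points by a uniformly random permutation, write out the distance matrix in the order of the names, and run the algorithm. Accept if its output costs at most $2M$ and uses the set $(\text{root},i_0)$. Apart from the algorithm itself, this takes $O(1)$ rounds.

Whatever $\pi,Q,s_0,s_1$ are, the input is a uniformly random naming of one fixed instance, whose $W$ copies are interchangeable. So the acceptance probability is the expected fraction of good sets used if $\pi^t(i_0)\in Q$, and of decoys used otherwise. Here outputs of cost above $2M$ count as zero. By Lemma 7.2, this probability is at least $\varepsilon/3$ in the first case and at most $\varepsilon/8$ in the second. Hence $O(\log W)$ parallel repetitions decide the question with high probability.

Do this in parallel for every $i_0$ and every bit position, with $Q$ the set of numbers having that bit equal to 1. This computes $\pi^t$ in $o(\log\log W)$ rounds. The local space is $W^{\sigma+o(1)}$ and the total space is polynomial.

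Now take a 1-vs-2-cycles instance on $n_0$ vertices. Let $\pi$ map each of its $W=2n_0$ directed edges to the next directed edge along its cycle. There are two cycles exactly when $\pi^{n_0/2}$ is the identity.

Compute $\pi^t,\pi^{t^2},\dots$ by $O(\log W/\log t)$ successive calls. As $\log t=\Theta(\log\log W)$, this takes $o(\log n_0)$ rounds. Then assemble $\pi^{n_0/2}$ from the base-$t$ digits of $n_0/2$. This is a product of $\operatorname{polylog}n_0$ known permutations, so it takes $O(\log\log n_0)$ further rounds. This contradicts the conjecture. ∎

## 8 Conclusion

Under the 1-vs-2-cycles conjecture, the constant-round approximation threshold in general metrics is exactly 2 for Steiner forest, for Steiner tree, and, together with [OS26], for TSP. Several questions remain.

- **Dependence on $\varepsilon$.** Approximate MSTs need only $O(\log(1/\varepsilon))$ rounds [OS26]. Can our doubly exponential bound be brought close to this?
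- **Other constrained forest problems.** The first solution in the proof of Lemma 4.2 uses the fact that demands are pairs. Does a similar theorem hold for minimum-weight perfect matching?
- **Euclidean spaces.** Can ratio $2+\varepsilon$ be achieved in high dimension with subquadratic total space?

## AI methodology

This paper was produced by an AI system. Its proofs have not been independently refereed.

## References

[ABJ+25] A. Azarmehr, S. Behnezhad, R. Jayaram, J. Łącki, V. Mirrokni, P. Zhong. Massively parallel minimum spanning tree in general metric spaces. SODA 2025.

[AGH+25] A. Ahmadi, I. Gholami, M. Hajiaghayi, P. Jabbarzade, M. Mahdavi. Breaking a long-standing barrier: 2−ε approximation for Steiner forest. arXiv:2504.11398.

[AKR95] A. Agrawal, P. Klein, R. Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. SIAM J. Comput. 24, 1995.

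[ANOY14] A. Andoni, A. Nikolov, K. Onak, G. Yaroslavtsev. Parallel algorithms for geometric graph problems. STOC 2014.

[BCC+24] H. D. Bui, S. Chandra, Y.-J. Chang, M. Dory, D. Leitersdorf. Improved all-pairs approximate shortest paths in congested clique. PODC 2024.

[BFO+26] S. Bhore, A. Filtser, E. Oh, H. Shin, H. Singh. Geometric hashing in MPC with applications to clustering and stochastic embeddings. arXiv:2610.21371.

[BGRS13] J. Byrka, F. Grandoni, T. Rothvoß, L. Sanità. Steiner tree approximation via iterative randomized rounding. J. ACM 60, 2013.

[CML24] C. Coupette, A. Montaseri, C. Lenzen. Model-agnostic approximation of constrained forest problems. arXiv:2407.14536.

[DIIM04] M. Datar, N. Immorlica, P. Indyk, V. Mirrokni. Locality-sensitive hashing scheme based on p-stable distributions. SoCG 2004.

[EN16] M. Elkin, O. Neiman. Hopsets with constant hopbound, and applications to approximate shortest paths. FOCS 2016.

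[ES63] P. Erdős, H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. Wiss. Z. Univ. Halle 12, 1963.

[GK15] A. Gupta, A. Kumar. Greedy algorithms for Steiner forest. STOC 2015.

[GKU19] M. Ghaffari, F. Kuhn, J. Uitto. Conditional hardness results for massively parallel computation from distributed lower bounds. FOCS 2019.

[Gor+26] G. Goranci et al. Tree embedding in high dimensions: dynamic and massively parallel. SODA 2026.

[GSZ11] M. Goodrich, N. Sitchinava, Q. Zhang. Sorting, searching, and simulation in the MapReduce framework. ISAAC 2011.

[GT25] A. Gupta, V. Traub. Steiner forest: a simplified better-than-2 approximation. arXiv:2511.18460.

[GW95] M. Goemans, D. Williamson. A general approximation technique for constrained forest problems. SIAM J. Comput. 24, 1995.

[HP19] S.-E. Huang, S. Pettie. Thorup–Zwick emulators are universally optimal hopsets. Inf. Process. Lett. 142, 2019.

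[JMNZ24] R. Jayaram, V. Mirrokni, S. Narayanan, P. Zhong. Massively parallel algorithms for high-dimensional Euclidean minimum spanning tree. SODA 2024.

[KMW16] F. Kuhn, T. Moscibroda, R. Wattenhofer. Local computation: lower and upper bounds. J. ACM 63, 2016.

[LP14] C. Lenzen, B. Patt-Shamir. Improved distributed Steiner forest construction. PODC 2014.

[MVV87] K. Mulmuley, U. Vazirani, V. Vazirani. Matching is as easy as matrix inversion. Combinatorica 7, 1987.

[OS26] E. Oh, H. Shin. Constant-round massively parallel algorithms for approximate MSTs in metric spaces. arXiv:2611.06092.

## Appendix A. Proof of Lemma 2.2

The construction uses the sampling hierarchy familiar from hopsets [EN16, HP19]. The idea of obtaining local shortcuts from approximate nearest-neighbor lists is from [BCC+24].

**Algorithm.** Let $A_0=V(G)$, and sample $A_{i+1}$ from $A_i$ at rate $1/\kappa$. With high probability $A_p=\emptyset$ for some fixed $p=O(1/\sigma)$. We may assume $\delta\le1$. Set
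$$\eta=\frac{\delta}{2p},\qquad q=\lceil4\alpha^2/\eta\rceil,\qquad\beta_0=h,\qquad\beta_{i+1}=(2q+3)(\beta_i+1)+2h.$$

Start with $G_0=G$. Given $G_i$, let $D_i$ be its $\beta_i$-hop distance, so that $\operatorname{dist}\le D_i\le\alpha\operatorname{dist}$. For each $x\in A_i$, compute the list $L(x)$ of its $\min\{k,|A_i|\}$ nearest vertices in $A_i$ under $D_i$.

Gather the lists of all members of $L(x)$ on one machine. Their entries define a graph on $L(x)$ with lengths $D_i$. For each $y\in L(x)$, add a shortcut from $x$ to $y$ that stands for a shortest path in this graph. Adding all shortcuts to $G_i$ gives $G_{i+1}$.

Each level takes $O(1)$ rounds and adds at most $nk$ edges. Shortcuts are unpacked level by level, using the stored paths and Lemma 2.1.

**Analysis.** We prove the following by induction on $i$. Any two vertices are joined in $G_i$ by a walk of length at most $(1+\eta)^i$ times their distance, which can be split at vertices of $A_i$ into *segments* of at most $\beta_i$ edges. This is clear for $i=0$. For $i=p$ there is only one segment, which proves the lemma.

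Let $r(x)=\operatorname{dist}(x,A_{i+1})$, with $r=\infty$ if $A_{i+1}$ is empty. With high probability, every list either meets $A_{i+1}$ or equals $A_i$. So $L(x)$ contains every $y\in A_i$ with $D_i(x,y)<r(x)$.

Take a walk for level $i$, with splitting vertices $x_1,x_2,\dots$. Suppose that its part from $x_a$ to $x_b$ is shorter than $r(x_a)/(2\alpha)$. Then $x_a,\dots,x_b$ all lie in $L(x_a)$. Moreover, for $a\le j<b$ we have $D_i(x_j,x_{j+1})<r(x_a)/2\le r(x_j)$, so $x_{j+1}\in L(x_j)$. Hence this part can be replaced by a single shortcut of no greater length.

Starting at $x_1$, divide the walk into *legs*. A leg from $x_a$ ends at the first later splitting vertex at which its length reaches $r(x_a)/(2\alpha)$. The last leg may be incomplete. Each leg can be replaced by one shortcut followed by at most one segment.

Group the complete legs into batches of $q$, leaving fewer than $q$ over. In each batch, take the starting vertex $x$ of a leg that minimizes $r(x)$. The batch has length at least $q\,r(x)/(2\alpha)$. Insert a round trip from $x$ to its nearest vertex of $A_{i+1}$. Since $G$ is shallow, this takes at most $2h$ edges and has length at most $2\alpha r(x)$. That is at most an $\eta$ fraction of the length of the batch.

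Split the new walk at the inserted vertices of $A_{i+1}$. Each piece has at most $\beta_{i+1}$ edges, which completes the induction. ∎
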